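\documentclass{amsart}
\title[A short proof of Brunella's conjecture]{A short proof of Brunella's conjecture on foliations with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
On a compact complex manifold of dimension at least three, all leaves of a codimension one holomorphic foliation with ample normal bundle accumulate to the singular set. This was conjectured by Brunella and proved by Adachi and Brinkschulte. We give a short proof based on classical vanishing theorems.
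\end{abstract}

\maketitle

\section{Introduction}

Can a leaf of a holomorphic foliation on a compact complex manifold stay away from the singularities? Camacho, Lins Neto and Sad \cite{CLS} studied this question on projective spaces. Brunella \cite[Conjecture 1.1]{Br1} predicted that in codimension one, and from dimension three on, ampleness of the normal bundle suffices for a negative answer. This note gives a simpler proof of the theorem of Adachi and Brinkschulte \cite{AB} that confirms his prediction.

\begin{MainTheorem}
Suppose that $\mathcal{F}$ is a possibly singular holomorphic foliation of codimension one on a compact complex manifold $X$ of dimension $n\geq 3$, and that its normal bundle $N_{\mathcal F}$ is ample. Then the closure of each leaf of $\mathcal F$ meets $\Sing(\mathcal F)$.
\end{MainTheorem}

Before \cite{AB}, this was known for projective spaces \cite{LN}, for tori and other homogeneous manifolds \cite{Br2}, and for manifolds with Picard group $\mathbb Z$ \cite{BP}. Brunella \cite{Br2} had also shown in general that if a leaf closure $M$ avoids $\Sing(\mathcal F)$, then $X\setminus M$ is strongly pseudoconvex.

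\bigskip
We know of two earlier proofs of the full statement. Both start from a holomorphic connection on $N_{\mathcal F}$ outside the maximal compact analytic subset $A$ of $X\setminus M$, and most of their work goes into localizing $c_1(N_{\mathcal F})$ at $A$. The difficulty is that the connection is not known in advance to be flat. In \cite{AB} it is overcome by $L^2$ Hodge theory for a complete K\"ahler metric and boundary estimates for harmonic forms. Adachi, Biard and Brinkschulte \cite{ABB} instead extend the curvature form across $A$ and then apply a residue formula, which also yields flatness. For $n=3$ this extension is a theorem of van Straten and Steenbrink \cite{vSS}, reproved in \cite{ABB} with resolution of singularities and $L^2$ theory for a Saper metric.

\bigskip
Our observation is that flatness can be proved directly near $M$, in a few lines. We treat $M$ as one treats an ample divisor when deriving the Lefschetz hyperplane theorem from the Akizuki--Nakano vanishing theorem \cite{AN}. With $N=N_{\mathcal F}$, Nakano's vanishing theorem on $X$ and on $X\setminus M$ gives
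\[
H^1(M,N^{-1})=H^1(M,N^{-2})=H^0(M,\Omega^1\otimes N^{-1})=0
\]
for the cohomology of germs along $M$. The first group provides a holomorphic connection whose connection forms are conormal to the leaves (\S\ref{sect:step1}). Its curvature is therefore not an arbitrary $2$-form, but a section of
\[
\Omega^1\wedge N^{-1}\simeq(\Omega^1\otimes N^{-1})/N^{-2}.
\]
By the vanishing of the other two groups, this bundle has no nonzero germ of section along $M$ (\S\ref{sect:step2}). With a flat connection at hand, the argument by which Brunella excluded smooth invariant real hypersurfaces applies to any $M$ (\S\ref{sect:step3}). Thus the localization of $c_1(N)$ is dispensed with, and the set $A$ never appears.

\bigskip
The new part is the second step. The first step is that of \cite[\S3.1]{AB}, carried out only near $M$, where Malgrange's theorem is not needed. The third comes from \cite[\S3]{Br1}, which is in turn close to Siu \cite{Siu}. We prove everything that we take from these papers, as well as the convexity result of \cite{Br2}. Apart from basic sheaf theory and Hodge theory on compact K\"ahler manifolds, we quote only Richberg's smoothing theorem and the classical results in Theorem \ref{thm:classical}.

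\subsection*{Notations and conventions}
Smooth means of class $C^\infty$. A holomorphic vector bundle is identified with its sheaf of holomorphic sections, and $\Omega^p$ is the bundle of holomorphic $p$-forms. We abbreviate $N_{\mathcal F}$ to $N$, and write $L^{-k}$ for the $k$-th tensor power of the dual of a line bundle $L$. A complex manifold is called \emph{weakly pseudoconvex} if it has a smooth plurisubharmonic exhaustion function, and \emph{strongly pseudoconvex} if this function can be taken strictly plurisubharmonic outside a compact set. Such a manifold may be compact, disconnected or empty.

\section{Preliminaries}\label{sect:preliminaries}

This section sets up the notation for foliations, proves Brunella's convexity result, and draws its cohomological consequences.

\subsection{Holomorphic foliations}\label{sect:foliations}
Let $\mathcal F$ be a codimension one holomorphic foliation on a complex manifold $X$. Locally it is defined by an integrable holomorphic $1$-form whose zero set has codimension at least two. These forms generate the conormal bundle $N^{-1}\subset\Omega^1$, and their zeros make up $\Sing(\mathcal F)$.

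By the Frobenius theorem, $X\setminus\Sing(\mathcal F)$ is covered by \emph{foliated charts} $(U_\mu,t_\mu)$. Here $t_\mu\colon U_\mu\to\C$ is a holomorphic submersion whose fibers are connected open pieces of leaves, and $dt_\mu$ is a frame of $N^{-1}$. Near any point of $U_\mu\cap U_\nu$ we have $t_\mu=\tau\circ t_\nu$ for a biholomorphism $\tau$ in one variable. Hence
\begin{equation}\label{eq:transition}
dt_\mu=g_{\mu\nu}\,dt_\nu,\qquad g_{\mu\nu}=\tau'(t_\nu),\qquad
\frac{dg_{\mu\nu}}{g_{\mu\nu}}=\frac{\tau''(t_\nu)}{\tau'(t_\nu)}\,dt_\nu .
\end{equation}
Given a smooth Hermitian metric on $N$, put $\varphi_\mu:=\log\|dt_\mu\|^2$, using the dual norm. Then
\begin{equation}\label{eq:metric}
\varphi_\mu-\varphi_\nu=\log|g_{\mu\nu}|^2,\qquad \Theta=i\pa\opa\varphi_\mu,
\end{equation}
where $\Theta$ is the curvature form of $N$.

A subset of $X\setminus\Sing(\mathcal F)$ is \emph{invariant} if it is a union of leaves. Since the maps $t_\mu$ are open, the closure of a leaf in $X\setminus\Sing(\mathcal F)$ is invariant.

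\begin{Proposition}[Brunella {\cite[Proposition 3.1]{Br2}}]\label{prop:convex}
Suppose that $X$ is compact and $\Theta>0$. If $M\subset X\setminus\Sing(\mathcal F)$ is a nonempty compact invariant set, then $X\setminus M$ is strongly pseudoconvex.
\end{Proposition}

\begin{proof}
We glue the local functions introduced in \cite[\S4]{Br1}. Choose finitely many foliated charts $U_\mu$ meeting $M$ and real functions $\chi_\mu\in C^\infty_c(U_\mu)$ such that, near each point of $M$, some $\chi_\mu$ is identically $1$. Fix $\varepsilon>0$ with $\varepsilon\, i\pa\opa\chi_\mu\geq-\Theta/2$ for all $\mu$. Put $M_\mu:=t_\mu(M\cap U_\mu)$ and $\delta_\mu:=\dist(t_\mu,M_\mu)$. By invariance, the continuous function $\delta_\mu$ vanishes exactly on $M\cap U_\mu$. On $U_\mu\setminus M$ set
\[
\rho_\mu:=\varphi_\mu-\log\delta_\mu^2
=\varphi_\mu+\sup_{a\in M_\mu}\bigl(-\log|t_\mu-a|^2\bigr).
\]
A continuous supremum of pluriharmonic functions is plurisubharmonic, so $i\pa\opa\rho_\mu\geq\Theta$ as currents.

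Let $p\in M\cap U_\mu\cap U_\nu$ and write $t_\mu=\tau\circ t_\nu$ near $p$. The map $\tau$ sends the germ of $M_\nu$ at $t_\nu(p)$ onto the germ of $M_\mu$ at $t_\mu(p)$, and these germs determine $\delta_\nu$ and $\delta_\mu$ near $p$. Since $|\tau(t)-\tau(a)|/|t-a|\to|g_{\mu\nu}(p)|$ as $t,a\to t_\nu(p)$, the ratio $\delta_\mu/\delta_\nu$ tends to $|g_{\mu\nu}(p)|$ at $p$. By \eqref{eq:metric},
\begin{equation}\label{eq:asymptotic}
\rho_\mu(x)-\rho_\nu(x)\longrightarrow0\qquad\text{as $x\to p$, $x\notin M$.}
\end{equation}

For $x\notin M$ close to $M$, define
\[
\rho(x):=\max\{\rho_\mu(x)+\varepsilon\chi_\mu(x)\mid x\in\supp\chi_\mu\}.
\]
Given $p\in M$, let $I=\{\mu\mid p\in\supp\chi_\mu\}$ and pick $\nu\in I$ with $\chi_\nu=1$ near $p$. For $x$ near $p$, only indices in $I$ occur in the maximum. If $\mu\in I$ does not occur, then $\chi_\mu(x)=0$, and $\rho_\mu(x)<\rho_\nu(x)+\varepsilon$ by \eqref{eq:asymptotic}. Therefore $\rho=\max_{\mu\in I}(\rho_\mu+\varepsilon\chi_\mu)$ near $p$. It follows that, for some open neighborhood $V$ of $M$, the function $\rho$ is continuous on $V\setminus M$, satisfies $i\pa\opa\rho\geq\Theta/2$ there, and tends to $+\infty$ at $M$.

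By Richberg's theorem \cite{Ri}, a continuous strictly plurisubharmonic function on a complex manifold is a uniform limit of smooth strictly plurisubharmonic functions. Take such a smooth function $\tilde\rho$ on $V\setminus M$ with $|\tilde\rho-\rho|\leq1$. Choose an open set $V'$ with $M\subset V'\Subset V$, a real number $c>\sup_{\pa V'}\tilde\rho$, and a smooth convex function $\kappa\colon\R\to\R$ with $\kappa=0$ on $(-\infty,c]$ and $\kappa'>0$ on $(c,\infty)$. The function equal to $\kappa\circ\tilde\rho$ on $V'\setminus M$ and to $0$ on $X\setminus V'$ is the required exhaustion.
\end{proof}

\subsection{Vanishing theorems}\label{sect:vanishing}
We use the following classical facts.

\begin{Theorem}\label{thm:classical}
Let $B$ be a holomorphic line bundle on an $n$-dimensional K\"ahler manifold $W$.
\begin{enumerate}
\item[(a)] \textup{(Nakano \cite{Na}; for compact $W$, Akizuki--Nakano \cite{AN})} If $W$ is weakly pseudoconvex and $B$ is positive, then $H^q(W,\Omega^p\otimes B)=0$ for $p+q>n$.
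\item[(b)] \textup{(Grauert--Riemenschneider \cite{GR}; see also \cite[Theorem 5.8]{Pe})} If $W$ is strongly pseudoconvex and has no compact component, then $H^q(W,\Omega^n)=0$ for $q\geq1$.
\item[(c)] \textup{(Serre duality \cite{Se})} If $H^j(W,\Omega^{n-p}\otimes B)=0$ for all $j\geq n-r$, then $H^r_c(W,\Omega^p\otimes B^{-1})=0$.
\end{enumerate}
\end{Theorem}

In (c), $H^r_c$ is cohomology with compact support, computed by smooth compactly supported forms. The closed range conditions in Serre's theorem hold because the cohomology vanishes in both degrees $n-r$ and $n-r+1$.

For a compact set $M\subset X$ and a holomorphic vector bundle $E$ defined near $M$, we write
\[
H^q(M,E):=\varinjlim_{U\supset M}H^q(U,E),
\]
where $U$ runs over the open neighborhoods of $M$.

\begin{Lemma}\label{lem:lefschetz}
Let $X$ be a connected compact complex manifold of dimension $n\geq3$ with a positive line bundle $L$. Let $M\subset X$ be a nonempty compact set such that $W:=X\setminus M$ is strongly pseudoconvex. Then
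\begin{enumerate}
\item[(i)] $H^1(M,L^{-1})=0$;
\item[(ii)] $H^0(M,\Omega^1\otimes L^{-1})=0$;
\item[(iii)] the restriction map $H^1(X,\mathcal O)\to H^1(M,\mathcal O)$ is surjective.
\end{enumerate}
\end{Lemma}

All three parts come from the usual $\opa$-proof of Hartogs' extension theorem, which is used for (i) in \cite[\S3.1]{AB} and for (iii) in \cite[\S3]{Br1}.

\begin{proof}
The manifold $W$ is K\"ahler, and it has no compact component since $X$ is connected and $M\neq\varnothing$. In the three cases let $(p,q,B)$ be $(0,1,L)$, $(1,0,L)$ and $(0,1,\mathcal O)$, respectively. Then
\[
H^j(W,\Omega^{n-p}\otimes B)=0\qquad\text{for all } j\geq n-q-1.
\]
For $B=L$ this is Theorem \ref{thm:classical}(a), because $n-p+j\geq2n-2>n$. For $B=\mathcal O$ it is Theorem \ref{thm:classical}(b), because $j\geq n-2\geq1$. So Theorem \ref{thm:classical}(c) gives $H^{q+1}_c(W,\Omega^p\otimes B^{-1})=0$.

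Using a cutoff function, represent a given class in $H^q(M,\Omega^p\otimes B^{-1})$ by a smooth $B^{-1}$-valued $(p,q)$-form $u$ on $X$ that is $\opa$-closed near $M$. Then $\opa u$ has compact support in $W$, so $\opa u=\opa v$ for a smooth form $v$ with compact support in $W$. The form $u-v$ is $\opa$-closed on $X$ and equals $u$ near $M$. Hence
\[
H^q(X,\Omega^p\otimes B^{-1})\longrightarrow H^q(M,\Omega^p\otimes B^{-1})
\]
is surjective, which proves (iii). For $B=L$ the group on the left is zero by Theorem \ref{thm:classical}(a) and (c) applied to $X$, as $p+q<n$. This proves (i) and (ii).
\end{proof}

\section{Proof of Brunella's conjecture}\label{sect:proof}

Suppose that the Main Theorem fails, and let $M$ be a leaf closure disjoint from $\Sing(\mathcal F)$. It is a nonempty compact invariant set. Only the component of $X$ containing $M$ plays a role, so we take $X$ connected. As $N$ is ample, we can fix a metric on it with curvature $\Theta>0$. By Proposition \ref{prop:convex}, Lemma \ref{lem:lefschetz} applies with $L=N$ and with $L=N^2$.

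Cover $M$ by foliated charts $(U_\mu,t_\mu)$, with the notation of \S\ref{sect:foliations}. By \emph{shrinking} we mean intersecting all the $U_\mu$ with a smaller open neighborhood of $M$. The first \v{C}ech cohomology of any open covering injects into sheaf cohomology. So Lemma \ref{lem:lefschetz}(i) implies that every $1$-cocycle of $\{U_\mu\}$ with values in $N^{-1}$ or $N^{-2}$ becomes a coboundary after shrinking.

\subsection{First step}\label{sect:step1}
We find a holomorphic connection near $M$ with conormal connection forms.

\begin{Claim}\label{claim:connection}
After shrinking, there are $a_\mu\in\mathcal O(U_\mu)$ such that the forms $\eta_\mu:=a_\mu\,dt_\mu$ satisfy
\begin{equation}\label{eq:gauge}
\eta_\mu-\eta_\nu=\frac{dg_{\mu\nu}}{g_{\mu\nu}}\qquad\text{on }U_\mu\cap U_\nu.
\end{equation}
\end{Claim}

\begin{proof}
By \eqref{eq:transition}, the cocycle $\{dg_{\mu\nu}/g_{\mu\nu}\}$ takes its values in $N^{-1}\subset\Omega^1$. After shrinking, it is therefore the coboundary of a cochain $\{\eta_\mu\}$ with values in $N^{-1}$.
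\end{proof}

\subsection{Second step}\label{sect:step2}
We show that this connection is flat.

\begin{Claim}\label{claim:flat}
After shrinking, $d\eta_\mu=0$ for all $\mu$.
\end{Claim}

\begin{proof}
Consider the bundle map
\[
w\colon\Omega^1\otimes N^{-1}\longrightarrow\Omega^2,\qquad w(\xi\otimes dt_\mu)=\xi\wedge dt_\mu,
\]
over $\bigcup_\mu U_\mu$. Since $dt_\mu$ has no zeros, the kernel of $w$ is $N^{-1}\otimes N^{-1}=N^{-2}$.

The holomorphic sections $s_\mu:=da_\mu\otimes dt_\mu$ satisfy $w(s_\mu)=d\eta_\mu$, and $d\eta_\mu=d\eta_\nu$ on overlaps by \eqref{eq:gauge}. Thus $\{s_\mu-s_\nu\}$ is a cocycle with values in $N^{-2}$. After shrinking, we get
\[
s_\mu-s_\nu=b_\mu-b_\nu\qquad\text{with } b_\mu\in H^0(U_\mu,N^{-2}).
\]
The sections $s_\mu-b_\mu$ then glue to a holomorphic section of $\Omega^1\otimes N^{-1}$ near $M$. By Lemma \ref{lem:lefschetz}(ii), it is zero after one more shrinking. Hence $d\eta_\mu=w(s_\mu)=w(b_\mu)=0$.
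\end{proof}

\subsection{Third step}\label{sect:step3}
We produce a potential for $\Theta$ near $M$, which the maximum principle forbids.

By \eqref{eq:metric} and \eqref{eq:gauge}, the local expressions
\[
\alpha:=\opa\varphi_\mu-\ol{\eta_\mu}
\]
define a smooth $(0,1)$-form near $M$. Claim \ref{claim:flat} gives $i\,d\alpha=i\pa\opa\varphi_\mu=\Theta$. Comparing types, we see that $\opa\alpha=0$. By Lemma \ref{lem:lefschetz}(iii),
\[
\alpha=\alpha_0+\opa f\qquad\text{near }M,
\]
where $f$ is a smooth function and $\alpha_0$ is a $\opa$-closed $(0,1)$-form on $X$. Changing $f$, we may take $\alpha_0$ harmonic for the K\"ahler metric $\Theta$ on the compact manifold $X$. Then $d\alpha_0=0$, so $\Theta=i\pa\opa f$ near $M$. As $\Theta$ is real, the function $\psi:=\Re f$ satisfies
\[
i\pa\opa\psi=\Theta>0\qquad\text{near }M.
\]

Let $p$ be a maximum point of $\psi|_M$. The leaf through $p$ lies in $M$. On a small embedded holomorphic disc through $p$ in this leaf, $\psi$ is strictly subharmonic and has an interior maximum. This is impossible, and the Main Theorem follows. \qed

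\begin{Remark}
The hypothesis $n\geq3$ enters only through Lemma \ref{lem:lefschetz}. Nothing about $\Sing(\mathcal F)$ is used, not even that it is nonempty: the case $M=X$ is covered, with $W=\varnothing$ in that lemma.
\end{Remark}

\end{document}
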